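\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\DTL}{\mathcal{DTL}}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fp}{\mathfrak p}
\newcommand{\sub}{\mathrm{sub}}
\newcommand{\ev}{\mathsf F}
\newcommand{\hf}{{\ast}}
\newcommand{\nx}{{\bigcirc}}
\newcommand{\rest}{{\upharpoonright}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{Dynamic Topological Logic over Complete and Euclidean Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dynamic Topological Logic ($\DTL$) describes a continuous self-map of a topological space by means of the modalities `interior', `next' and `henceforth'. Its validities over all spaces are recursively enumerable, by a theorem of Fern\'andez-Duque, and Vooijs and Fern\'andez-Duque recently proved the same for Aleksandroff spaces. We determine what happens on complete metric spaces and on Euclidean spaces.

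We show that $\DTL$ over complete metric spaces is recursively enumerable. This is also the logic of compact Hausdorff spaces, of the Cantor space and of the irrationals. The proof characterizes satisfiability by a game on finite frames and shows that winning strategies for the refuting player can be folded into finite ones. In contrast, $\DTL$ over $\R^n$ is $\Pi^1_2$-complete for every $n\geq1$, so it has no recursive axiomatization. The lower bound holds over every manifold of positive dimension.
\end{abstract}

\section{Introduction}

{\em Dynamic Topological Logic} ($\DTL$) goes back to \cite{arte,kmints}. Its formulas are evaluated at the points of a topological space $X$ on which a continuous map $f$ acts. The modality $\Box$ denotes interior, while $\nx$ (`next') and $\hf$ (`henceforth') refer to the orbit of the point under $f$. The valid formulas depend on which spaces are allowed, and for each choice one would like to know whether they can be axiomatized. Here is what is known.

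\begin{enumerate}
\item Arbitrary spaces:

The logic is undecidable (\cite{konev}) and recursively enumerable (\cite{nondet}). It has a natural axiomatization in a richer language (\cite{axiom}), but no finite one (\cite{nonfinite}). It is also the logic of $\mathbb Q$ (\cite{metric}).

\item Aleksandroff and scattered spaces:

Over Aleksandroff spaces the logic is recursively enumerable (\cite{vooijs}). Over scattered spaces it is finitely axiomatizable (\cite{untangled}).

\item Homeomorphisms:

If $f$ must be a homeomorphism, recursive enumerability fails for a range of classes of spaces (\cite{wolter}).

\item Complete metric spaces:

These validate formulas which fail on other spaces, so the enumeration of \cite{nondet} does not apply to them. Their logic is that of the Cantor space (\cite{metric}).

\item Euclidean spaces:

The fragment $\DTL_1$, in which $\hf$ does not occur under $\Box$, is undecidable and recursively enumerable (\cite{konev}), and has the same validities over $\R^2$ as over all spaces (\cite{plane}). In the full language, local connectedness gives rise to further validities (\cite{plane}).
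\end{enumerate}

To our knowledge, recursive enumerability of the full logic was open in the last two cases. We settle both. The logic of complete metric spaces is recursively enumerable, and does not change if we admit all \v Cech-complete spaces (Theorem~\ref{main1}). The main theorem of \cite{nondet} follows from a simplified form of the same proof. On the other hand, the logic of $\R^n$ is $\Pi^1_2$-complete for each $n\geq1$ (Theorem~\ref{main2}).

The models built in \cite{nondet} consist of paths through a quasimodel, and paths which misinterpret $\hf$ are left out. In a complete space this is not allowed: a Cauchy sequence of witnesses for $\Diamond$-formulas has a limit, whose orbit must also be consistent. We will represent such sequences by plays of a game, similar to the strong Choquet game (\cite{kechris}). A late move may change what the limit does at an early time, so the winning condition refers to a history which is continually revised. The main work lies in showing that wins for the refuting player nevertheless have finite certificates.

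The paper is organized as follows. After the definitions in \S\ref{basic}, we show in \S\ref{frames} how to describe neighborhoods by finite frames; this adapts the local frames and simulations of \cite{nondet}. In \S\ref{game} we introduce the game and relate it to models. The enumeration is given in \S\ref{search}. It relies on Kruskal's theorem, as do those of \cite{konev,nondet}, together with an order on words related to the priority embedding of \cite{priority} and the method of repeats from cyclic proof theory (\cite{sprenger}). Euclidean spaces are treated in \S\ref{euclid}, which depends only on \S\ref{basic}.

\section{Dynamic Topological Logic}\label{basic}

Formulas are generated from propositional variables by $\neg,\wedge,\Box,\nx$ and $\hf$. We abbreviate $\neg\Box\neg$ by $\Diamond$ and $\neg\hf\neg$ by $\ev$.

\begin{defn}[systems and models]
A {\em system} is a pair $\langle X,f\rangle$, where $X$ is a topological space and $f:X\to X$ is continuous. A {\em model} adds a set $V(p)\subseteq X$ for each variable $p$. We extend $V$ by the Boolean operations and the clauses
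\[V(\Box\psi)=V(\psi)^\circ,\qquad V(\nx\psi)=f^{-1}V(\psi),\qquad V(\hf\psi)=\bigcap_{n\geq0}f^{-n}V(\psi).\]
\end{defn}

For a class $\mathcal C$ of systems, $\DTL(\mathcal C)$ is the set of formulas true at all points of all models on members of $\mathcal C$. We write $\DTL(X)$ when $\mathcal C$ consists of all systems on the space $X$.

Pulling back a valuation along a continuous open map which commutes with the dynamics preserves the truth of all formulas, by induction. Hence a formula satisfiable on $\langle X,f\rangle$ is satisfiable on $\langle X\times Y,f\times\mathrm{id}\rangle$ for any non-empty $Y$, and on any system containing $\langle X,f\rangle$ as an open subsystem.

Fix a formula $\varphi$, with set of subformulas $\sub(\varphi)$, and let $\Psi=\{\psi:\Box\psi\in\sub(\varphi)\}$.

\begin{defn}[types and runs]
A {\em type} is a set $t\subseteq\sub(\varphi)$ which respects $\neg$ and $\wedge$ and contains $\psi$ whenever it contains $\Box\psi$. Its {\em box} is $t^\Box=\{\psi\in\Psi:\Box\psi\in t\}$.

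A {\em run} is an infinite sequence $\langle t_n\rangle$ of types such that, for subformulas of $\varphi$, we have $\nx\psi\in t_n$ iff $\psi\in t_{n+1}$, and $\hf\psi\in t_n$ iff $\psi\in t_m$ for all $m\geq n$.
\end{defn}

In a model, $\tau(x)$ denotes the type consisting of the subformulas true at $x$. The next lemma is immediate by induction on formulas.

\begin{lem}\label{label}
Let $\langle X,f\rangle$ be a system. A map $\tau$ from $X$ to types is the type function of some model if and only if $\langle\tau(f^nx)\rangle_{n\geq0}$ is a run for each $x$ and, for each $\psi\in\Psi$, the set $\{x:\Box\psi\in\tau(x)\}$ is the interior of $\{x:\psi\in\tau(x)\}$.
\end{lem}

We will use standard facts about $\omega$-regular languages (\cite{thomas}). The runs form such a language; these languages are effectively closed under projection; and each is recognized by an effectively obtainable deterministic parity automaton. Such an automaton outputs a positive integer, or {\em color}, at each step. A sequence of colors is {\em accepting} if the least color occurring infinitely often is even.

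\section{Frames and realizations}\label{frames}

\begin{defn}[frame]
A {\em frame} is a finite preordered set of nodes, each node $u$ carrying a type $t(u)$, such that
\begin{enumerate}
\item there is a {\em root} $r$ which lies strictly below every other node;
\item any two nodes below a common node are comparable;
\item $u\preceq v$ implies $t(u)^\Box\subseteq t(v)^\Box$.
\end{enumerate}
It is {\em saturated} if for each $u$ and each $\psi\in\Psi\setminus t(u)^\Box$ there is $v\succeq u$ with $\psi\notin t(v)$.
\end{defn}

The {\em clusters} of a frame, that is, its classes of mutually related nodes, form a tree.

\begin{defn}[realization]
A {\em realization} of a preordered set in a space $Y$ is a family of sets $S_u\subseteq Y$ such that $S_u\subseteq\overline{S_v}$ whenever $u\preceq v$.
\end{defn}

If the set at the root of a frame is non-empty, then so are all the others. We will twice use the following fact, which holds because the boundary of a closed set is nowhere dense.
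\begin{itemize}
\item[$(\dagger)$] If a space is the union of finitely many closed sets, it is the union of the closures of their interiors.
\end{itemize}

\begin{lem}[refinement]\label{refine}
Let $\langle S_u\rangle$ be a realization of a frame in $Y$ with $S_r=\{x\}$, and let $\gamma$ be a function on $Y$ with finite range. There is a realization $\langle S'_u\rangle$ such that $S'_r=\{x\}$, $S'_u\subseteq S_u$, and $\gamma$ is constant on each $S'_u$.
\end{lem}
\begin{proof}
For a cluster $C$, the sets $S_u$ with $u\in C$ have a common closure $Y_C$. Say that a set is {\em attained at $C$} if it is the common closure of the sets $S'_u$, $u\in C$, for some realization of the nodes in or above $C$ by sets $S'_u\subseteq S_u$ on which $\gamma$ is constant. We show, starting from the maximal clusters, that $Y_C$ is a finite union of sets attained at $C$.

Let $C_1,\dots,C_k$ be the immediate successors of $C$. For each $i$ choose one of the finitely many attained sets $Y_i$ making up $Y_{C_i}$, and for each $u\in C$ choose a value $c_u$ of $\gamma$. Put
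\[F=Y_C\cap\bigcap_iY_i\cap\bigcap_{u\in C}\overline{S_u\cap\gamma^{-1}(c_u)}.\]
Since $Y_C\subseteq Y_{C_i}$, the finitely many possible sets $F$ cover $Y_C$. Let $O$ be the interior of $F$ relative to $Y_C$, and let $S'_u=S_u\cap\gamma^{-1}(c_u)\cap O$ for $u\in C$. Each of these sets has closure $\overline O$, which lies in every $Y_i$. The parts of the frame above distinct $C_i$ are disjoint, so their realizations can be combined with the $S'_u$. Thus $\overline O$ is attained at $C$, and by $(\dagger)$ these sets cover $Y_C$.

In particular $x$ lies in a set attained at the root. The corresponding $S'_r$ is non-empty, so it equals $\{x\}$.
\end{proof}

Given a model on $X$ and a frame $\fp$, consider the realizations of $\fp$ in $X$ for which $\tau$ takes the value $t(u)$ throughout $S_u$. Their union is again such a realization, which we denote by $\langle S^\fp_u\rangle$. The following is a version of a result of \cite[\S6]{nondet}.

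\begin{lem}\label{cover}
One can compute from $\varphi$ a finite set $\mathcal P$ of saturated frames such that, in every model, the root sets $S^\fp_r$ for $\fp\in\mathcal P$ cover the space.
\end{lem}
\begin{proof}
Let $s(0)=1$ and $s(k)=1+k\,s(k-1)$. Write $N(x)=\Psi\setminus\tau(x)^\Box$. We prove by induction on $k=|N(x)|$ that $x\in S^\fp_r$ for a saturated $\fp$ with at most $s(k)$ nodes. Then $\mathcal P$ can consist of all saturated frames with at most $s(|\Psi|)$ nodes, up to isomorphism. For $k=0$ a single node suffices.

Let $k>0$, $Y=\{y:N(y)=N(x)\}$ and $\psi\in N(x)$. Each point of $Y$ is in the closure of the set where $\psi$ fails, and has a neighborhood on which $N(\cdot)\subseteq N(x)$. By the induction hypothesis, $Y$ is therefore covered by the closures of finitely many sets of two kinds:
\begin{enumerate}
\item $Y\cap\tau^{-1}(t)$, where $\psi\notin t$;
\item $S^\fp_r$, where $\fp$ is saturated, has at most $s(k-1)$ nodes, and omits $\psi$ from the type of its root.
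\end{enumerate}
By $(\dagger)$ we can choose one such set $A_\psi$ for each $\psi\in N(x)$ so that $x\in\overline O$, where $O$ is the interior of $Y\cap\bigcap_\psi\overline{A_\psi}$ relative to $Y$.

Take a root of type $\tau(x)$, realized by $\{x\}$. Above it place a single cluster with a node for each $A_\psi$ of the first kind (if there are any), realized by $A_\psi\cap O$; these sets are dense in $O$. Above all of this place, side by side, the frames $\fp$ belonging to the $A_\psi$ of the second kind, realized by $\langle S_u^\fp\rangle$. This is a realization by non-empty sets. Boxes increase along the order, since each $V(\Box\psi)$ is open. The resulting frame is saturated and has at most $s(k)$ nodes.
\end{proof}

\section{A game for complete spaces}\label{game}

\subsection{The rules}

There are two players, Builder (she) and Spoiler (he). Builder describes a neighborhood of a point, one moment at a time. Spoiler may shift attention to a nearby point.

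\begin{defn}[the game]
Builder opens with a frame $\fa_0\in\mathcal P$ whose root type contains $\varphi$. Round $n$ turns $\fa_n$ into $\fa_{n+1}$ in three steps.
\begin{enumerate}
\item Spoiler may delete any nodes other than the root.
\item Spoiler picks a node $v$. If it is the root, he {\em stays}. Otherwise he {\em jumps}: only the nodes $u\succeq v$ are kept, and a new copy of $v$ is placed below them as the root.
\item For each node $u$ now present, Builder picks $\fp_u\in\mathcal P$. She replaces the type of $u$ by the root type of $\fp_u$, and grafts a copy of $\fp_u$ without its root strictly above $u$, as a new branch or branches. The result, $\fa_{n+1}$, is required to be a frame.
\end{enumerate}
Builder loses if she has no legal move. A play is {\em plain} if step 1 is never used.
\end{defn}

Each player always has finitely many moves, and every $\fa_n$ is saturated. Let $r_n$ be the root of $\fa_n$. A node of $\fa_{n+1}$ which was not just grafted has a {\em parent} in $\fa_n$: this is $v$ for the root created by a jump, and the node itself otherwise. Iterating gives its {\em ancestors}, among which we count the node itself. The {\em birth} $b(u)$ is the least $m$ such that $u$ has an ancestor in $\fa_m$.

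If $u\preceq w$ and $w$ has a parent, then so does $u$, and the parents are in the same order. The parent of $r_{n+1}$ lies above or equals $r_n$, and equals it exactly when Spoiler stays. No other node has $r_n$ as its parent.

It follows that in an infinite play $z$ the births $b(r_n)$ are non-decreasing. Let $b(z)\leq\infty$ be their supremum. For $m\geq b(z)$, the ancestors in $\fa_m$ of $r_m,r_{m+1},\dots$ form a $\preceq$-increasing sequence, so their boxes increase to a final value $B_m(z)$. If there are only finitely many jumps, then $b(z)<\infty$ and these ancestors are eventually the same node, whose type we call $t_m(z)$.

\begin{defn}[winning condition]\label{win}
Builder wins an infinite play $z$ in the following cases, and Spoiler wins it otherwise:
\begin{enumerate}
\item there are finitely many jumps and $\langle t_m(z)\rangle_{m\geq b(z)}$ is a run;
\item $b(z)=\infty$;
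\item there are infinitely many jumps, $b(z)<\infty$, and $\langle B_m(z)\rangle_{m\geq b(z)}$ is the sequence of boxes of some run.
\end{enumerate}
\end{defn}

\subsection{Generating strategies from models}

A Tychonoff space is {\em \v Cech-complete} if it has open covers $\mathcal U_0,\mathcal U_1,\dots$ with the following property: a family of closed sets with the finite intersection property has non-empty intersection, provided that for each $k$ one of its sets lies inside a member of $\mathcal U_k$. Complete metric spaces and locally compact Hausdorff spaces are \v Cech-complete (\cite[\S\S3.9, 4.3]{engelking}).

\begin{prop}\label{strategy}
If $\varphi$ is satisfiable on a \v Cech-complete space, Builder has a winning strategy.
\end{prop}
\begin{proof}
Fix such a model on $\langle X,f\rangle$ and a point $x_0$ satisfying $\varphi$. Topologize $\widetilde X=X\times\N$ by calling a set open if its slices $O_b$ are open and $f(O_b)\subseteq O_{b+1}$ for all $b$. The closure of $A\times\{b'\}$ is then
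\[\{(y,b):b\leq b'\text{ and }f^{b'-b}y\in\overline A\}.\]
Builder maintains a realization $\langle S_u\times\{b(u)\}\rangle$ of $\fa_n$ in $\widetilde X$, with a singleton at the root. She ensures that for $y\in S_u$ and $b(u)\leq m\leq n$, the ancestor of $u$ in $\fa_m$ has type $\tau(f^{m-b(u)}y)$.

She opens with $\fp\in\mathcal P$ such that $x_0\in S^\fp_r$, using $\{x_0\}$ at the root and $S^\fp_u$ elsewhere. Deleting nodes preserves the invariant. If Spoiler jumps to $v$, she realizes the new root by one point of $S_v$, chosen as described below.

For step 3 of round $n$, assign to each $(y,b)$ with $b\leq n$ a frame $\fp\in\mathcal P$ with $f^{n+1-b}y\in S^\fp_r$. By Lemma~\ref{refine} she can shrink her sets so that the assigned frame has a constant value $\fp_u$ on the set for $u$. She plays these frames, and realizes a node $w$ grafted from $\fp_u$ by $S^{\fp_u}_w\times\{n+1\}$. This restores the invariant. The move is legal because for each $\psi\in\Psi$ the set
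\[\{(y,b):b>n+1\text{ or }\Box\psi\in\tau(f^{n+1-b}y)\}\]
is open in $\widetilde X$, so boxes increase along the order.

It remains to specify the point $x_k$ chosen at the $k$th jump. Along with it she chooses an open neighborhood $G_k$, starting with $G_0=X$. If the jump is to $v$ and leaves the birth of the root unchanged, then $x_{k-1}\in\overline{S_v}$; she takes $x_k\in S_v\cap G_{k-1}$ and will require $G_k\subseteq G_{k-1}$. Otherwise $x_k\in S_v$ is arbitrary. In both cases she takes $G_k$ so small that $\overline{G_k}$ lies in a member of each of $\mathcal U_0,\dots,\mathcal U_k$ and
\begin{equation}\label{nbhd}
\tau(f^jx_k)^\Box\subseteq\tau(f^jy)^\Box\qquad\text{for all }y\in\overline{G_k}\text{ and }j\leq k.
\end{equation}

Consider a resulting play $z$. If there are finitely many jumps, the types $t_m(z)$ are those along the orbit of the last $x_k$, so they form a run. Suppose there are infinitely many and $b=b(z)<\infty$. For large $k$, the closure $F_k$ of $\{x_i:i\geq k\}$ lies in $\overline{G_k}$. Hence there is a point $y\in\bigcap_kF_k$. For fixed $j$ we have $\tau(f^jx_k)^\Box=B_{b+j}(z)$ for all large $k$. By (\ref{nbhd}), $\tau(f^jy)^\Box$ contains this set. It contains nothing else, since the complement of $f^{-j}V(\Box\psi)$ is closed. So the orbit of $y$ provides the run needed in case 3 of Definition~\ref{win}.
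\end{proof}

\subsection{Generating models from strategies}

\begin{prop}\label{model}
If Builder has a strategy which wins all plain plays, then $\varphi$ is satisfiable on the Cantor space.
\end{prop}
\begin{proof}
Let $Z$ be the set of plain plays following the strategy. As the set of branches of a finitely branching tree, $Z$ is compact, metrizable and zero-dimensional. The sets $Z_m=\{z:b(z)\leq m\}$ are closed and increase with $m$. Let $X$ be the topological sum of the spaces $Z_m\times\{m\}$, and let $f(z,m)=(z,m+1)$.

If $z$ has finitely many jumps, put $\tau(z,m)=t_m(z)$. If it has infinitely many and $b(z)<\infty$, let $\langle\tau(z,m)\rangle_{m\geq b(z)}$ be a run as in case 3 of Definition~\ref{win}. Then $\tau$ is a run along each orbit and $\tau(z,m)^\Box=B_m(z)$. We check the other condition of Lemma~\ref{label}. Let $z\in Z_m$ and $\psi\in\Psi$.

\paragraph{Case 1: $\psi\in B_m(z)$.} For some $n\geq m$, the ancestor of $r_n$ in $\fa_m$ has $\psi$ in its box. Every $z'\in Z_m$ which agrees with $z$ up to $\fa_n$ then has $\psi\in B_m(z')$, and so $\psi\in\tau(z',m)$.

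\paragraph{Case 2: $\psi\notin B_m(z)$.} Let $n\geq m$, and let $u_j$ be the ancestor of $r_n$ in $\fa_j$ for $m\leq j\leq n$. Then $\psi\notin t(u_m)^\Box$, so by saturation there is $w_m\succeq u_m$ with $\psi\notin t(w_m)$. Any node $w_j\succeq u_j$ is the parent of a node $w_{j+1}\succeq u_{j+1}$. Indeed, this is clear if Spoiler stays, and if he jumps to $v$ then $v\preceq u_j\preceq w_j$, so $w_j$ is kept. We thus obtain a node $w_n$ of $\fa_n$ with ancestor $w_m$. Let $z'$ agree with $z$ up to $\fa_n$, after which Spoiler picks $w_n$ and then always stays. Then $z'\in Z_m$ and $\tau(z',m)=t(w_m)$ omits $\psi$. Since $n$ was arbitrary, such points accumulate at, or equal, $(z,m)$.

\medskip
So $\tau$ comes from a model, and $\varphi$ holds at $(z,0)$ for the play $z$ without jumps. Extend $f$ to the one-point compactification of $X$ by fixing the new point; this is continuous, and $X$ is an open subsystem. Finally, multiply by the Cantor space. The product is compact, metrizable, zero-dimensional and perfect, so it is a Cantor space by Brouwer's theorem (\cite[7.4]{kechris}).
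\end{proof}

\section{A search for finite refutations}\label{search}

\subsection{Histories}

Take a deterministic parity automaton for the runs, and another for the sequences of boxes of runs. Running both at once, we get a finite automaton which reads types, with two colorings $\kappa_0,\kappa_1$ of its states by $\{1,\dots,d\}$. The $\kappa_0$-colors are accepting iff the input is a run. The $\kappa_1$-colors depend only on the boxes read so far, and are accepting iff the input has the same boxes as some run.

For a node $u$ in a play, let $q(u)$ be the state reached by reading the types of its ancestors, from its birth up to $u$ itself.

\begin{defn}[history]
The {\em history} of a node $u$ of $\fa_n$ is the word $h(u)=c_0\dots c_n$ defined as follows. If $m<b(u)$, then $c_m=0$. Otherwise let $w$ be the ancestor of $u$ in $\fa_m$. Then $c_m=\kappa_0(q(w))$ if $w=r_m$, and $c_m=\kappa_1(q(w))$ if not.
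\end{defn}

\begin{lem}\label{limit}
In an infinite play $z$, the words $h(r_n)$ converge letter by letter to an infinite word $h_z$. Builder wins $z$ if and only if $h_z$ is accepting.
\end{lem}
\begin{proof}
If there are finitely many jumps, the ancestors of the roots stabilize at each time, and a tail of $h_z$ consists of the $\kappa_0$-colors of $\langle t_m(z)\rangle$. If $b(z)=\infty$, then $h_z=000\dots$. In the remaining case, fix $m\geq b(z)$. For large $n$ we have $b(r_n)=b(z)$, the ancestor of $r_n$ in $\fa_m$ is not $r_m$, and its ancestors have boxes $B_{b(z)}(z),\dots,B_m(z)$. So $h_z$ consists of $b(z)$ zeros followed by the $\kappa_1$-colors of $\langle B_m(z)\rangle$.
\end{proof}

\subsection{An order on words}

Recall that a quasi-order is a {\em well-quasi-order} (wqo) if every infinite sequence has terms $a_i\leq a_j$ with $i<j$. Finite products of wqos are wqos. By Higman's lemma, finite sequences over a wqo are a wqo under embedding (\cite{higman}). By Kruskal's theorem, finite trees labeled in a wqo are a wqo under injective maps which preserve meets and weakly increase labels (\cite{kruskal}).

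\begin{defn}[expansion]
A finite word over $\{0,\dots,d\}$ is {\em odd} if it is non-empty and its least letter is odd. Write $x\sqsubseteq x'$ if $x'$ is obtained from $x$ by finitely many steps, each of which inserts an odd word, or replaces a letter $c$ by a word with least letter $c$.
\end{defn}

This quasi-order is compatible with concatenation. It is decidable, as no step shortens a word.

\begin{lem}\label{words}
\begin{enumerate}
\item If $x$ is odd and $x\sqsubseteq x'$, then $x'$ is odd.
\item If $xy\sqsubseteq w$, then $w=x'y'$ with $x\sqsubseteq x'$ and $y\sqsubseteq y'$.
\item The relation $\sqsubseteq$ is a wqo.
\end{enumerate}
\end{lem}
\begin{proof}
The first two claims are clear for a single step, and follow by induction. For the third we show that the words over $\{c,\dots,d\}$ form a wqo, by downward induction from $c=d+1$. It suffices to consider words containing $c$. Write these as $x_0cx_1c\cdots cx_k$, where $k\geq1$ and the $x_i$ have larger letters. By the induction hypothesis and Higman's lemma, any infinite sequence of them contains such a word and a later one, $x'_0c\cdots cx'_{k'}$, for which there are $0=j_0<j_1<\dots<j_k=k'$ with $x_i\sqsubseteq x'_{j_i}$. The part of the later word between $x'_{j_i}$ and $x'_{j_{i+1}}$ has least letter $c$, so it can replace the $c$ between $x_i$ and $x_{i+1}$.
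\end{proof}

\subsection{Repeats}

\begin{defn}[repeat]
A finite plain play $\fa_0,\dots,\fa_{n'}$ {\em ends in a repeat} if there are $n<n'$, a word $\pi$ with a non-zero letter, and an isomorphism $e$ of $\fa_n$ onto a subframe of $\fa_{n'}$, preserving roots, types and the states $q(\cdot)$, such that:
\begin{itemize}
\item[{\rm(R1)}] $\pi$ is a prefix of $h(r_m)$ for $n\leq m\leq n'$;
\item[{\rm(R2)}] if $\sigma$ is a prefix of $\pi$ and $h(u)=\sigma x$, then $h(e(u))=\sigma x'$ with $x\sqsubseteq x'$;
\item[{\rm(R3)}] if $h(u)=\pi x$, then $h(e(u))=\pi yx'$ with $y$ odd and $x\sqsubseteq x'$.
\end{itemize}
Here $u$ ranges over the nodes of $\fa_n$, and a subframe is a subset with the induced order.
\end{defn}

This property is decidable. Condition (R3) records progress for Spoiler, and (R2) will ensure that other repeats do not destroy it.

\begin{lem}\label{repeat}
Every infinite plain play won by Spoiler has an initial segment which ends in a repeat.
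\end{lem}
\begin{proof}
By Lemma~\ref{limit}, the least letter $p$ occurring infinitely often in $h_z$ is odd. Write $h_z=y_0y_1y_2\dots$, where $y_k$ has least letter $p$ for all $k\geq1$, and put $\pi_k=y_0\dots y_k$. Choose $n_1<n_2<\cdots$ so that $\pi_k$ is a prefix of $h(r_m)$ for all $m\geq n_k$.

For prefixes of $h_z$, let $\sigma\unlhd\sigma'$ mean that $\sigma'=\sigma y$ with $y$ empty or odd. This is a wqo. Indeed, an infinite sequence of prefixes either repeats a term or has unbounded lengths, and if $\sigma$ extends $y_0$ then $\sigma\unlhd\sigma'$ for all long enough $\sigma'$.

For a node $u$ of $\fa_{n_k}$ write $h(u)=\sigma(u)x(u)$, where $\sigma(u)$ is the longest common prefix of $h(u)$ and $\pi_k$. Label $u$ by $\sigma(u)$, ordered by $\unlhd$; by $x(u)$, ordered by $\sqsubseteq$; and by the following data, ordered by equality: $t(u)$, $q(u)$, whether $u$ is the root, and whether $\sigma(u)=\pi_k$. These labels form a wqo. Label each cluster by a list of the labels of its nodes. The theorems of Higman and Kruskal give $k<k'$ and an injection $e:\fa_{n_k}\to\fa_{n_{k'}}$ which preserves and reflects the order and weakly increases labels.

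Take $\pi=\pi_k$. Then (R1) holds by the choice of $n_k$. For each $u$ we have
\[h(e(u))=\sigma(u)\,y\,x(e(u)),\]
where $y$ is empty or odd and $x(u)\sqsubseteq x(e(u))$. This gives (R2). If $\sigma(u)=\pi_k$, then $\sigma(e(u))=\pi_{k'}$, so $y=y_{k+1}\dots y_{k'}$ is odd. This gives (R3).
\end{proof}

\subsection{Refutations}

\begin{defn}[refutation]
A {\em refutation} of $\varphi$ is a finite forest of finite plain plays, called {\em positions} and ordered by extension, whose roots are all of Builder's legal openings. Each position is of one of two kinds.
\begin{enumerate}
\item An {\em inner position} has a designated choice for Spoiler. Its children are its extensions by this choice and each of Builder's legal answers, if any.
\item A {\em terminal position} has no children and ends in a designated repeat $\langle n,\pi,e\rangle$. Its initial segment ending in $\fa_n$ is its {\em companion}.
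\end{enumerate}
\end{defn}

\begin{prop}\label{complete}
If $\varphi$ has no refutation, Builder has a strategy which wins all plain plays.
\end{prop}
\begin{proof}
Call a finite plain play {\em lost} if it is the root of a finite tree of positions of the two kinds. Some opening is not lost. A play which is not lost does not end in a repeat. Moreover, for each choice of Spoiler it has an extension which is not lost, since Builder has only finitely many answers. So Builder can play forever while avoiding repeats, and she wins by Lemma~\ref{repeat}.
\end{proof}

\begin{prop}\label{sound}
If $\varphi$ has a refutation, Spoiler has a winning strategy.
\end{prop}
\begin{proof}
At the start of round $m$, Spoiler has in mind a position $P_m$ of the refutation. Its last frame is identified with the actual frame $\fa_m$, preserving types and states, though not necessarily histories. If $P_m$ is inner, let $P^\flat_m=P_m$. If it is terminal, let $P^\flat_m$ be its companion; he then deletes the nodes outside the image of $e$, and uses $e$ to identify what is left with the last frame of $P_m^\flat$. In either case he makes the choice designated at $P^\flat_m$. Builder's answer determines a child $P_{m+1}$ of $P_m^\flat$. We must show that he wins any infinite play $z$ arising in this way.

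\paragraph{Step 1: a stable prefix.} The play traces a walk in the refutation, along forest edges and along back edges from terminal positions to companions. From some round $N$ on it uses only edges which it uses infinitely often. The {\em loop} of a back edge is the segment from the companion to the terminal position. A forest edge can be used again only after a back edge whose loop contains it. So the loops of the back edges used infinitely often cover the walk from round $N$ on, and their union is connected.

Among these loops choose one, $\lambda$, whose word $\pi$ is shortest; call this word $\pi_0$. If two loops share a position, their words are prefixes of the same history, by (R1). By connectedness and minimality, $\pi_0$ is a prefix of the words of all these loops. In particular, for $m\geq N$, the history of the root begins with $\pi_0$ both in $P_m$ and in $P_m^\flat$. Let $m_1<m_2<\cdots$ be the rounds $m\geq N$ at which $P_m$ is the terminal position of $\lambda$.

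\paragraph{Step 2: tracing a root.} Fix $n\geq N$ and let $c_0\dots c_n$ be the actual history of $r_n$. We claim that for $N\leq m\leq n$ the node $r_n$ has an ancestor $u_m$ in $\fa_m$, whose history in $P_m$ has the form $\pi_0x_m$. This holds for $m=n$. Suppose it holds for $m+1$. Histories in $P^\flat_m$ are at least as long as $\pi_0$, which has a non-zero letter. So $u_{m+1}$ was not just grafted, and has a parent $u_m$, whose history in $P^\flat_m$ is a word $\pi_0x^\flat_m$. By (R2), its history in $P_m$ also begins with $\pi_0$. This proves the claim, and we also have
\[x_{m+1}=x_m^\flat c_{m+1}\qquad\text{and}\qquad x^\flat_m\sqsubseteq x_m.\]
The equation holds because the identifications preserve roots and states. When $m$ is one of the $m_i$, (R3) gives an odd $y$ with $yx^\flat_m\sqsubseteq x_m$.

It follows by induction on $m$ that
\begin{equation}\label{blocks}
x_Nc_{N+1}\dots c_m=y_1\dots y_kw\qquad\text{with }x_m\sqsubseteq w,
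\end{equation}
where $k$ is the number of $m_i<m$, each $y_i$ is odd, and $y_1\dots y_i$ is a prefix of $x_Nc_{N+1}\dots c_{m_i}$. Indeed, at an ordinary round we append $c_{m+1}$ to $w$. At round $m_{k+1}$ we first use $yx^\flat_m\sqsubseteq w$ and Lemma~\ref{words} to write $w=y_{k+1}w'$, with $y_{k+1}$ odd and $x^\flat_m\sqsubseteq w'$.

\paragraph{Step 3: the limit.} Suppose the least letter $c$ occurring infinitely often in $h_z$ is even. Choose $K$ so that all letters of $h_z$ after time $K$ are at least $c$, and let $L$ bound the lengths of the histories in the refutation. Put $i=L+K$, choose a time $s>m_i$ at which $h_z$ has the letter $c$, and put $k=L+s$. Choose $n>m_k$ so large that $h(r_n)$ agrees with $h_z$ up to time $m_k$, and apply (\ref{blocks}) with $m=n$.

The blocks $y_j$ are non-empty and $|x_N|\leq L$. Hence $y_1\dots y_k$ includes the letter $c_s$, and the blocks $y_j$ with $i<j\leq k$ consist of letters $c_m$ with $K<m\leq m_k$. Since $s>m_i$, the letter $c_s=c$ lies in one of the latter blocks. That block has least letter $c$, although it is odd. This contradiction shows that $h_z$ is not accepting, and Spoiler wins by Lemma~\ref{limit}.
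\end{proof}

\begin{thm}\label{main1}
For any formula $\varphi$, the following are equivalent:
\begin{enumerate}
\item $\varphi$ is satisfiable on a \v Cech-complete space;
\item $\varphi$ has no refutation;
\item $\varphi$ is satisfiable on the Cantor space.
\end{enumerate}
Consequently, the logics of complete metric spaces, of compact Hausdorff spaces and of the Cantor space are equal and recursively enumerable.
\end{thm}
\begin{proof}
The two players cannot both have winning strategies, so 1 implies 2 by Propositions~\ref{strategy} and~\ref{sound}. Propositions~\ref{complete} and~\ref{model} show that 2 implies 3, and 3 clearly implies 1. Being a refutation of a given formula is decidable. We may therefore list the valid formulas by searching for refutations of their negations.
\end{proof}

This logic is undecidable. It lies between the logic of all spaces and $\DTL(\R^2)$, so it agrees with both on the undecidable fragment $\DTL_1$.

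\begin{cor}
If $X$ is a non-empty, perfect, zero-dimensional Polish space, then $\DTL(X)$ is the recursively enumerable logic of Theorem~\ref{main1}.
\end{cor}
\begin{proof}
We must transfer satisfiability from the Cantor space to $X$. If $X$ has a non-empty compact open subset, this is a clopen Cantor space, and we extend the map by the identity. Otherwise $X$ is homeomorphic to $\N^\N$ (\cite[7.7]{kechris}), and hence to the product of $\N^\N$ with the Cantor space.
\end{proof}

To recover the theorem of \cite{nondet}, let Builder win every play with infinitely many jumps, and make $\kappa_1$ constantly $2$. Proposition~\ref{strategy} then holds for arbitrary spaces, with no need for the sets $G_k$. In Proposition~\ref{model}, the plays with finitely many jumps form a countable model by themselves. The present section is unchanged.

\section{Euclidean spaces}\label{euclid}

On a locally connected space, a formula can impose conditions on a connected set for all time. We will use this to store integers as winding numbers of maps to a discretized circle. Winding numbers are unaffected by errors of discretization, so they allow us to simulate a machine exactly. The points of the connected set supply a universal quantifier over infinite sequences.

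\subsection{Register machines}

Fix a $\Sigma^1_2$-complete set $S\subseteq\N$. There is a decidable relation $P$ such that $e\in S$ if and only if some $\alpha\in\{1,2\}^\omega$ satisfies
\begin{equation}\label{normal}
\text{for all }\beta\in\{1,2\}^\omega,\text{ only finitely many $J$ satisfy }P(e,\alpha\rest J,\beta\rest J).
\end{equation}
Indeed, by the usual normal form (\cite{moschovakis}), $e\in S$ iff for some $\alpha$ a tree $T(e,\alpha)$ on $\N$ has no infinite branch, where membership of a sequence of length $k$ is decidable from $e$ and $\alpha\rest k$. Let $P(e,\alpha\rest J,\sigma)$ hold when $\sigma=1^{s_1}2\dots1^{s_k}2$ has length $J$ and $\langle s_1,\dots,s_k\rangle\in T(e,\alpha)$.

\begin{defn}[machine]
A {\em machine} has finitely many states, one of them initial, and registers $N_1,\dots,N_4$ holding natural numbers, initially $0$. It has finitely many transitions between states, each carrying one of the following instructions, where $d\in\{0,1,2,3\}$:
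\begin{itemize}
\item $\mathrm{push}_i(d)$ replaces $N_i$ by $4N_i+d$;
\item $\mathrm{pop}_i(d)$ is allowed only if $N_i\equiv d\pmod 4$, and replaces $N_i$ by $(N_i-d)/4$;
\item $\mathrm{copy}$ replaces $N_2$ by $N_1$;
\item $\mathrm{check}(d)$ and $\mathrm{report}$ do not change the registers.
\end{itemize}
A {\em computation} is an infinite sequence of consecutive allowed transitions from the initial state.
\end{defn}

Written in base $4$, the registers $N_3,N_4$ are two stacks over $\{1,2,3\}$, with $\mathrm{pop}_i(0)$ testing for emptiness. They can simulate any Turing machine. Using them for all auxiliary work, we can effectively build a machine $M_e$ which behaves as follows.

It first executes $\mathrm{push}_1(1)$, and then goes through stages $J=1,2,\dots$. At stage $J$ it chooses $\alpha_J\in\{1,2\}$ and executes $\mathrm{push}_1(0)$, so that $N_1=4^J$. Then, once for each $\sigma\in\{1,2\}^J$ with $P(e,\alpha\rest J,\sigma)$, it executes the {\em block}
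\[\mathrm{copy};\ \mathrm{pop}_2(0);\ \mathrm{check}(\sigma_J);\ \dots;\ \mathrm{pop}_2(0);\ \mathrm{check}(\sigma_1);\ \mathrm{report},\]
interleaved with auxiliary work. Note that $N_2=4^{k-1}$ when $\sigma_k$ is checked. The $\alpha_J$ are the only choices made, so the computations of $M_e$ correspond exactly to the sequences $\alpha$.

\subsection{Describing a machine by a formula}

We use propositional variables $s,p_0,p_1,\mu$, and the following finite-valued quantities: a transition $\delta$ of $M_e$, a height $\eta\in\{0,\dots,24\}$, and residues $\ell_1,\dots,\ell_4\in\Z/24\Z$. Each quantity is coded by further variables, so that every truth assignment gives it exactly one value. A prime denotes the value at the next point of the orbit. Any condition on present and next values is expressible by a formula.

Let $\theta$ be the conjunction of the following conditions.
\begin{itemize}
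\item[(A1)] For all possible values $c$ and all $i$,
\begin{gather*}
\delta=c\to\Box(\delta=c),\qquad\eta=c\to\Box(|\eta-c|\leq1),\\
\ell_i=c\to\Box(\ell_i\in\{c-1,c,c+1\}).
\end{gather*}
\item[(A2)] $\eta'=\eta$, and $\delta'$ begins in the state where $\delta$ ends.
\item[(A3)] For $j=0,1$: if $p_j$ holds, then so does $\nx p_j$, $\eta=24j$, and all $\ell_i$ are $0$.
\item[(A4)] If $\delta$ carries $\mathrm{push}_i(d)$, then $\ell'_i-4\ell_i-d\eta\in\{0,\dots,6\}$ modulo $24$. If it carries $\mathrm{pop}_i(d)$, then $\ell_i-4\ell'_i-d\eta\in\{0,\dots,6\}$ modulo $24$. If it carries $\mathrm{copy}$, then $\ell_2'=\ell_1$. For every register to which $\delta$ does not write, $\ell_i'=\ell_i$.
\item[(A5)] $\nx\mu$ holds iff either $\delta$ carries $\mathrm{copy}$, or $\mu$ holds and no check fails. A check {\em fails} if $\delta$ carries $\mathrm{check}(d)$ and $\ell_2\notin\{6d,\dots,6d+5\}$.
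\end{itemize}
Thus $\mu$ holds at the end of a block exactly when none of its checks failed. Let $\mathrm{init}$ say that $\delta$ begins in the initial state and all $\ell_i$ are $0$, and let $\mathrm{rep}$ say that $\delta$ carries $\mathrm{report}$. Define
\begin{align*}
\chi&=\big(\neg s\to\Box(s\to p_0)\big)\wedge\big(s\to\Box s\wedge\mathrm{init}\wedge\hf\theta\wedge\ev\hf\neg(\mu\wedge\mathrm{rep})\big),\\
\varphi_e&=\hf\neg s\wedge\Diamond\ev(s\wedge p_1)\wedge\Box\hf\chi.
\end{align*}

\begin{lem}\label{line}
If $e\in S$, then $\varphi_e$ is satisfiable on $\R$ with $f(x)=x+1$.
\end{lem}
\begin{proof}
Take $\alpha$ as in (\ref{normal}). Let $\delta^t$ be the $t$th transition of its computation, and let $N_i^t$ be the contents of the registers just before it. For $k\geq0$ let $I_k=(4^{-k-1},2\cdot4^{-k-1})$. Choose a continuous $\rho:\bigcup_kI_k\to[0,1]$ which, on each $I_k$, vanishes near both ends and attains the value $1$.

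For $z\in I_k$ and $t\geq0$, assign values at the point $z+k+t$ as follows. Let $s$ hold iff $t=0$, let $p_j$ hold iff $\rho(z)=j$, and put
\[\delta=\delta^t,\qquad\eta=\lfloor24\rho(z)\rfloor,\qquad\ell_i=\lfloor24N^t_i\rho(z)\rfloor\bmod24.\]
Let $\mu$ be false at $t=0$ and evolve by (A5). At all other points let every variable be false.

At the points $z+k+t$, conditions (A1)--(A3) and (A5) are clear. Condition (A4) follows from
\[0\leq\lfloor4A+dB\rfloor-4\lfloor A\rfloor-d\lfloor B\rfloor\leq3+d.\]
The check of $\sigma_k$ succeeds iff the $k$th digit of the fractional part of $\rho(z)$ in base $4$ is $\sigma_k$. So $\mu\wedge\mathrm{rep}$ holds at the end of the block for $\sigma$ iff these digits begin with $\sigma$. If this happened infinitely often, the sequence of digits would be a $\beta$ violating (\ref{normal}).

Finally, $s$ defines the open set $\bigcup_k(I_k+k)$, and $s\to p_0$ holds near its boundary. So $\chi$ holds everywhere, and $\varphi_e$ holds at $0$.
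\end{proof}

\begin{lem}\label{decode}
If $\varphi_e$ is satisfiable on a locally connected space, then $e\in S$.
\end{lem}
\begin{proof}
Let $\varphi_e$ hold at $x$, and let $U$ be a connected open neighborhood of $x$ on which $\hf\chi$ holds. Choose $z_1\in U$ and $n$ so that $s\wedge p_1$ holds at $f^nz_1$. The set $O=U\cap f^{-n}V(s)$ is open and omits $x$. Let $W$ be the component of $z_1$ in $O$. It is open by local connectedness, so it has a boundary point $y$ in $U$. As $W$ is closed in $O$, we have $y\notin O$. Hence $\Box(s\to p_0)$ holds at $f^ny$, and there is $z_0\in W$ such that $p_0$ holds at $f^nz_0$.

For $z\in W$, write $\delta^t(z)$, $\ell^t_i(z)$ and $\eta(z)$ for the values at $f^{n+t}z$. By (A1), $\delta^t$ is locally constant, hence constant, on $W$. Call a function $W\to\Z$ {\em slow} if each point has a neighborhood on which the function differs by at most $1$ from its value at that point. For example, $\eta$ is slow.

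\paragraph{Step 1: lifting the residues.} We show by induction on $t$ that the transitions $\delta^t$ form a computation and that, if $N_i^t$ are its register contents, there are slow functions $L^t_i$ with
\[L_i^t\equiv\ell_i^t\pmod{24},\qquad L^t_i(z_0)=0,\qquad L_i^t(z_1)=24N_i^t.\]
We start with $L^0_i=0$. Unchanged registers keep their functions, and $\mathrm{copy}$ sets $L_2^{t+1}=L_1^t$. For the other two cases we drop the indices, and let $\varepsilon(z)\in\{0,\dots,6\}$ be the residue in (A4). By (A3), $\varepsilon(z_0)=\varepsilon(z_1)=0$.

For $\mathrm{push}_i(d)$ put $L'=4L+d\eta+\varepsilon$. This is congruent to $\ell'$ and has the right values at $z_0,z_1$. Near any point it changes by at most $13$, and by (A1) the change is $0$ or $\pm1$ modulo $24$. So $L'$ is slow.

For $\mathrm{pop}_i(d)$ put $L'=(L-d\eta-\varepsilon)/4$. The numerator is congruent to $4\ell'$ modulo $24$, so $L'$ is an integer congruent to $\ell'$ modulo $6$. Near any point $L'$ changes by at most $2$. Thus the residue $\ell'-L'$ modulo $24$ is a multiple of $6$ which locally changes by at most $3$. It is therefore constant on $W$, and it vanishes at $z_0$. So $L'\equiv\ell'\pmod{24}$, and $L'$ is slow by (A1). At $z_1$ we get $6(N-d)=L'(z_1)\equiv0\pmod{24}$. Hence $N\equiv d\pmod4$, the instruction is allowed, and $L'(z_1)=24N'$.

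\paragraph{Step 2: a real coordinate.} Let $\alpha$ correspond to this computation. Let $G_J$ be the function $L_1$ at the times when $N_1=4^J$. Then $0\leq G_{J+1}-4G_J\leq6$. It follows that $G_J/(24\cdot4^J)$ converges to a function $g:W\to\R$ with
\[0\leq24\cdot4^Jg-G_J\leq2.\]
Since every $G_J$ is slow, $g$ is continuous. Also $g(z_0)=0$ and $g(z_1)=1$, so $g$ takes every value in $[0,1]$.

Throughout a block we have
\begin{equation}\label{track}
0\leq24N_2\,g-L_2\leq2.
\end{equation}
This holds after $\mathrm{copy}$, and $\mathrm{pop}_2(0)$ replaces the middle expression $E$ by $(E+\varepsilon)/4$, which again lies in $[0,2]$.

\paragraph{Step 3: testing a sequence.} Given $\beta\in\{1,2\}^\omega$, choose $z\in W$ with $g(z)=\sum_{k\geq1}\beta_k4^{-k}$. Modulo $24$, the number $24\cdot4^{k-1}g(z)$ lies in $[6\beta_k+2,6\beta_k+4]$. Suppose $P(e,\alpha\rest J,\beta\rest J)$ holds, so that the block for $\beta\rest J$ is executed. By (\ref{track}), when $\beta_k$ is checked we have $\ell_2(z)\in\{6\beta_k,\dots,6\beta_k+4\}$. No check fails, so $\mu\wedge\mathrm{rep}$ holds on the orbit of $z$ at the end of the block. But $f^nz$ satisfies $\ev\hf\neg(\mu\wedge\mathrm{rep})$, so there are only finitely many such $J$. This proves (\ref{normal}).
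\end{proof}

\subsection{The exact complexity}

Valuations are arbitrary subsets of $\R^n$, so an analytical upper bound needs an argument. We replace them by countably much data.

\begin{lem}\label{upper}
Satisfiability on $\R^n$ is $\Sigma^1_2$. The same holds if the map is required to be a homeomorphism.
\end{lem}
\begin{proof}
By Lemma~\ref{label}, $\varphi$ is satisfiable iff there are a continuous map $f$, open sets $U_\psi$ for $\psi\in\Psi$, and a sequence of points $x_j$ with types $t_j$, such that:
\begin{enumerate}
\item $\varphi\in t_0$, and each $x\notin U_\psi$ is in the closure of $\{x_j:\psi\notin t_j\}$;
\item there is a map $\tau$ from $\R^n$ to types which is a run along each orbit and satisfies $\tau(x_j)=t_j$ and $\tau(x)^\Box=\{\psi:x\in U_\psi\}$ for all $j$ and $x$.
\end{enumerate}
These data, and an inverse of $f$ if required, are coded by a single real in the standard way. Being a code and condition 1 are $\Pi^1_1$. It suffices to show that condition 2 is $\Pi^1_1$ as well.

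Following \cite{nondet}, call a pair $(t',t)$ {\em sensible} if, for subformulas of $\varphi$, $\nx\psi\in t'$ iff $\psi\in t$, and $\hf\psi\in t'$ iff both $\psi\in t'$ and $\hf\psi\in t$. Let $D_0(x)$ be the set of types $t$ such that $t^\Box=\{\psi:x\in U_\psi\}$ and $t=t_j$ whenever $x=x_j$. Let $D_{k+1}(x)$ consist of those $t\in D_k(x)$ such that for every $y\in f^{-1}(x)$ there is $t'\in D_k(y)$ with $(t',t)$ sensible. Put $D(x)=\bigcap_kD_k(x)$. Since there are finitely many types, the relations $t\in D_k(x)$ are $\Pi^1_1$ uniformly in $k$, and so $t\in D(x)$ is $\Pi^1_1$. For the same reason, if $t\in D(f(y))$, then $(t',t)$ is sensible for some $t'\in D(y)$.

For a sequence $A=\langle A_m\rangle$ of sets of types, let $R(x,A)$ say that there is a run $\langle t'_m\rangle$ with $t'_m\in A_m$ for all $m$ and $t'_m=t'_k$ whenever $f^mx=f^kx$. We claim that condition 2 holds iff $R(x,\langle D(f^mx)\rangle_m)$ holds for all $x$.

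If $\tau$ exists, then $\tau(x)\in D_k(x)$ for all $k$ and $x$ by induction, which gives one direction. Conversely, call two points equivalent if their orbits meet. Choose one $x$ in each class, and define $\tau$ on its orbit by a run witnessing $R$. Extend $\tau$ to the rest of the class by induction on the number of steps needed to reach this orbit, always choosing $\tau(y)\in D(y)$ with $(\tau(y),\tau(fy))$ sensible. Prefixing a run with a type in this way gives a run, so $\tau$ is as required.

The relation $R$ is arithmetical. If the orbit of $x$ is finite, there are only finitely many eventually periodic candidates for the run. Otherwise $R$ is an $\omega$-regular condition on $A$, which is tested by a deterministic parity automaton. As $R$ is also monotone in $A$, condition 2 is equivalent to
\[\forall x\,\forall A\,\big(\forall m\,(D(f^mx)\subseteq A_m)\to R(x,A)\big).\]
The antecedent is $\Sigma^1_1$, so this statement is $\Pi^1_1$.
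\end{proof}

\begin{thm}\label{main2}
Let $n\geq1$.
\begin{enumerate}
\item Let $\mathcal C$ be a class of systems on locally connected spaces. If some member of $\mathcal C$ has an open subsystem conjugate to the translation of $\R^n$ by $(1,0,\dots,0)$, then $\DTL(\mathcal C)$ is $\Pi^1_2$-hard. In particular, $\DTL(X)$ is $\Pi^1_2$-hard for every non-empty $n$-manifold $X$.
\item $\DTL(\R^n)$ is $\Pi^1_2$-complete, and so is the logic of the homeomorphisms of $\R^n$.
\end{enumerate}
\end{thm}
\begin{proof}
If $e\in S$, take the product of the model of Lemma~\ref{line} with $\R^{n-1}$; this shows that $\varphi_e$ is satisfiable in $\mathcal C$. Together with Lemma~\ref{decode}, we obtain that $e\notin S$ iff $\neg\varphi_e\in\DTL(\mathcal C)$.

For manifolds, conjugate the translation to the open unit ball by $x\mapsto x/(1+|x|)$. The resulting map extends continuously by the identity on the boundary sphere. It can therefore be placed in a chart of $X$ and extended by the identity elsewhere. The second claim follows from the first and Lemma~\ref{upper}.
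\end{proof}

Theorem~\ref{main2} rules out a recursive proof system for $\DTL(\R^n)$, in this language or any richer one. For the Cantor space, refutations are finite and checkable proofs, but they are not derivations in a Hilbert calculus. We leave open the problem of finding natural axioms for that logic, perhaps in the tangled language of \cite{axiom}.

\end{document}
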